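\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{\mathcal H}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\HD}{H^{1/2}_D}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\title[Quasilinear Schr\"odinger equations outside obstacles]
{Quasilinear Schr\"odinger equations outside nontrapping obstacles: small data and cubic nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider general quasilinear Schr\"odinger systems with cubic interactions outside a nontrapping obstacle in $\R^d$, $d\ge2$, with Dirichlet boundary conditions. We prove that smooth compatible data which are small in an unweighted Sobolev space yield unique global solutions, which scatter. No conservation law or gauge invariance is assumed. In this generality even local existence appears to have been open on domains with boundary. The starting point is an observation of Marzuola, Metcalfe and Tataru: for cubic equations the coefficients that cause a loss of derivatives are quadratic in the solution, so that their integrability along rays comes from $L^2$ bounds. We implement it in physical space, using the mass density of the solution as a weight in the local smoothing estimate.
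\end{abstract}

\maketitle

\section{Introduction}

We study small solutions to quasilinear Schr\"odinger equations with cubic interactions in the presence of an obstacle. The problem is
\begin{equation}\label{eq}
\begin{cases}
i\p_tu+g^{jk}(u,\nabla u)\p_j\p_ku=F(u,\nabla u),\qquad u:[0,\infty)\times\Omega\to\C^m,\\
u|_{\p\Omega}=0,\qquad u(0)=u_0 .
\end{cases}
\end{equation}
Here $d\ge2$, the set $\Omega\subset\R^d$ is connected, and its complement is the closure of a nonempty bounded open set with smooth boundary. The functions $g$ and $F$ are smooth in the real sense, $g$ is a real symmetric matrix, and near the origin
\[
g(y,z)=I_d+O(|y|^2+|z|^2),\qquad F(y,z)=O(|y|^3+|z|^3).
\]

In the whole space, local well-posedness for regular localized data is due to Kenig, Ponce and Vega \cite{KPV}. Marzuola, Metcalfe and Tataru \cite{MMT1,MMT2,MMT3} lowered the regularity and removed the weights; see also \cite{PT,SZ}. Ifrim and Tataru \cite{IT} then conjectured that cubic quasilinear dispersive flows in dimensions $d\ge2$ have global scattering solutions for all small Sobolev data, and they proved this for quasilinear Schr\"odinger flows on $\R^d$. The conjecture has since been verified for ultrahyperbolic flows \cite{IPT1} and for gravity water waves \cite{IPT2}.

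The basic obstruction is seen in the linearized equation, which contains a term $V\cdot\nabla v$ that energy estimates do not control. Mizohata \cite{Miz} showed that $L^2$ well-posedness forces the integrals of $\operatorname{Re}V$ along rays to be bounded. The key observation of \cite{MMT2} is that for cubic equations $V$ is quadratic in the solution. Its integrability then follows from $L^2$ bounds, and local smoothing recovers the lost derivative.

None of these results allows a boundary, and their main tools (pseudodifferential renormalization, angular and paradifferential decompositions) do not respect boundary conditions. The theory in exterior domains, see e.g.\ \cite{Ts,BGT,PV,KVZ}, concerns semilinear equations. For a quasilinear model, Audiard \cite{Au} studied the linearized Euler--Korteweg system in a half space. We know of no existence theorem for \eqref{eq} in this generality, even locally in time. Our aim is to solve \eqref{eq} globally, and thereby to establish the analogue of the conjecture of \cite{IT} outside every nontrapping obstacle.

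We call $\Omega$ \emph{nontrapping} if, for each $R$, the generalized geodesics \cite[\S24.3]{H} which stay in $\overline\Omega\cap\{|x|\le R\}$ have uniformly bounded length. The equation formally determines the functions $u_k=\p_t^ku(0)$ from $u_0$. We call $u_0\in H^\infty(\Omega)$ \emph{compatible} if all the $u_k$ vanish on $\p\Omega$. This is necessary for a smooth solution to exist, and it holds if $u_0$ vanishes near $\p\Omega$. Finally, $\Delta_D$ is the Dirichlet Laplacian and $\HD=[L^2,H^1_0]_{1/2}$.

\begin{thm}\label{thm}
Let $d\ge2$ and let $\Omega$ be nontrapping. There are an integer $N$ and $\epsilon>0$ such that the following holds for all compatible data with
\[
\|u_0\|_{H^N(\Omega)}\le\epsilon .
\]

a) The problem \eqref{eq} has a unique solution $u\in C^\infty([0,\infty);H^\infty(\Omega))$, and
\[
\sup_{t\ge0}\|u(t)\|_{H^{N-1}}\lesssim\|u_0\|_{H^N}.
\]

b) Any two such solutions satisfy $\sup_t\|u(t)-u'(t)\|_{\HD}\lesssim\|u_0-u_0'\|_{\HD}$.

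c) There is $u_+\in H^1_0(\Omega)$ with $\|u(t)-e^{it\Delta_D}u_+\|_{H^1}\to0$ as $t\to\infty$.
\end{thm}

The nontrapping condition is necessary for the half derivative of smoothing on which the proof rests \cite{Bu}. The integer $N$ depends only on $\Omega$, but it comes from a compactness argument and is not explicit. We do not reach the low regularity of \cite{MMT2,IT}.

The proof works at the level of $\HD$, where local smoothing controls a full gradient. The weights in the smoothing estimate are mass densities of approximate Schr\"odinger waves, and they are handled by an interaction Morawetz identity. Such identities come from \cite{CKSTT,PV}, and their use for quasilinear flows from \cite{IT}. Near the obstacle we need a resolvent bound which is uniform over small perturbations of the metric. We obtain it from geometric control \cite{BLR} on a manifold with one more dimension; a related stability theorem for wave observability is proved, in a different way, in \cite{BDL}. Commuting only with $\p_t$ and recovering spatial derivatives by elliptic regularity is standard for wave equations outside obstacles \cite{KSS,MS}.

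The function spaces are introduced in Section 2. In Section 3 we show that solutions generate admissible weights, and we bound the nonlinear terms. The linear smoothing estimate occupies Section 4, and the iteration is carried out in Section 5.

\section{Function Spaces and Notations}

After rescaling, the obstacle lies in $\{|x|<1\}$. We fix $\chi\in C_0^\infty(\{|x|<4\})$ equal to $1$ for $|x|\le3$, and we set
\[
\varrho(x)=\la x\ra^{-d-1},\qquad r=8d+3,\qquad \HH=H^2\cap H^1_0(\Omega).
\]
We work on a finite interval $I=[0,T]$, with implicit constants independent of $T$. We write $\|\cdot\|$ for the $L^2_x$ norm, $L^pL^q$ for $L^p_tL^q_x$, and $L^p$ for $L^pL^p$. \emph{Smooth} functions are those in $C^\infty(I;H^\infty)$. The derivative $\p^\alpha=\p_t^k\nabla^\beta$ has order $[\alpha]=2k+|\beta|$, and
\[
|u|_n^2=\sum_{[\alpha]\le n}|\p^\alpha u|^2,\qquad\text{so that}\quad |u|_1^2=|u|^2+|\nabla u|^2 .
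\]
We abbreviate $g^{jk}\p_j\p_k$ to $g\p^2$. Interpolating between $L^2\times H^1_0$ and $H^1_0\times L^2$ gives
\begin{equation}\label{mom}
\Big|\int_\Omega\bar v\,b\cdot\nabla v\,dx\Big|\lesssim\|b\|_{C^1}\|v\|_{\HD}^2 .
\end{equation}

A \emph{weight} is a bounded continuous function $w\ge0$ on $I\times\R^d$, of class $C^2$ in $x$, with $|\nabla w|+|\nabla^2w|\le C_dw$. The constant $C_d$ is chosen so that $\varrho$ is a weight. Constants, sums of weights, and spatial convolutions $\varrho*f$ with $0\le f\in C(I;L^1)$ are then weights.

Let $\ZZ$ be the set of smooth scalar functions $z$ on $I\times\R^d$ with
\[
\|z\|_{L^\infty H^1}\le1,\qquad \|z\|_{L^4W^{r,4}}\le1,\qquad \iint|(i\p_t+\Delta)z|\,|z|_1\,dx\,dt\le1 .
\]
Our local energy norm is
\[
\|G\|_{LE}^2=\sup_{z\in\ZZ}\int_I\int_\Omega(\varrho+\varrho*|z|^2)\,|G|^2\,dx\,dt .
\]
The densities $\varrho*|z|^2$ take the place of the sums over cubes in \cite{MMT2}. The size of a weight is measured by
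\[
\|w\|_W=\|w\|_{L^2}+\|w\|_{L^\infty}+\sup_{\|G\|_{LE}\le1}\int_I\int_\Omega w|G|^2\,dx\,dt .
\]
This is subadditive, and it does not increase when $I$ is replaced by a subinterval. Solutions $v\in C(I;\HD)$ and forcing terms $f$ are measured by
\[
\|v\|_X=\|v\|_{L^\infty\HD}+\big\||v|_1\big\|_{LE},\qquad
\|f\|_Y=\inf_{\|w\|_W\le1}\|w^{-1/2}f\|_{L^2}.
\]
The latter is a norm because $|f_1+f_2|^2/(w_1+w_2)\le|f_1|^2/w_1+|f_2|^2/w_2$. The definitions and H\"older's inequality give
\begin{gather}
|f|\le w|G|\quad\Longrightarrow\quad\|f\|_Y\le\|w\|_W\|G\|_{LE},\label{prod}\\
\iint|fG|\le\|f\|_Y\|G\|_{LE},\qquad
\|f\|_{L^{4/3}}+\|f\|_{L^2}\lesssim\|f\|_Y,\qquad \|G\|_{LE}\lesssim\|G\|_{L^2}.\label{dual}
\end{gather}

For a real symmetric $g$ close to $I_d$ in $C^1$, the operator $L=-\p_jg^{jk}\p_k$ is self-adjoint with domain $\HH$. We put
\[
R_\kappa=(L+\kappa^2)^{-1},\qquad\Lambda=(L+\kappa_0^2)^{1/2},
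\]
where $\kappa_0\ge1$ is a large constant depending on $d$. By interpolation, $\la\Lambda v,v\ra\approx\|v\|^2_{\HD}$. With $\kappa^2=\kappa_0^2+\sigma^2$ we have
\begin{equation}\label{sqrt}
\Lambda v=\frac2\pi\int_0^\infty(1-\sigma^2R_\kappa)v\,d\sigma .
\end{equation}

\begin{lemma}\label{l:wt}
Let $\mu^2$ be a weight at a fixed time, $\kappa\ge\kappa_0$ and $v\in H^1_0$. Then
\begin{gather}
\|\mu\kappa^2R_\kappa v\|\lesssim\|\mu v\|,\qquad
\kappa\|\mu(v-\kappa^2R_\kappa v)\|+\|\mu\nabla\kappa^2R_\kappa v\|\lesssim\|\mu\nabla v\|,\label{res}\\
\|\mu\Lambda v\|\lesssim\big\|\mu|v|_1\big\| .\label{wsqrt}
\end{gather}
If $v\in H^{l+2}\cap H^1_0$, then
\begin{equation}\label{ell}
\|\mu\nabla^{\le l+2}v\|\lesssim_l\sum_{|\beta|\le l}\|\mu\,g\p^2\nabla^\beta v\|+\|\mu v\| .
\end{equation}
\end{lemma}

\begin{proof}
We have $|\nabla\mu|+|\nabla^2\mu|\lesssim\mu$. Testing $(L+\kappa^2)y=f_1+\dv f_2$ against $\mu^2\bar y$ gives, for $\kappa_0$ large,
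\[
\|\mu\nabla y\|+\kappa\|\mu y\|\lesssim\kappa^{-1}\|\mu f_1\|+\|\mu f_2\| .
\]
Applying this to $\kappa^2R_\kappa v$ and to $v-\kappa^2R_\kappa v=R_\kappa Lv$ proves \eqref{res}. By \eqref{sqrt},
\[
\Lambda(\mu v)-\mu\Lambda v=\frac2\pi\int_0^\infty\sigma^2R_\kappa[L,\mu]R_\kappa v\,d\sigma .
\]
By \eqref{res} the integrand has norm $O(\sigma^2\kappa^{-4})\|\mu|v|_1\|$. Since $\|\Lambda(\mu v)\|\lesssim\|\mu v\|_{H^1}$, this proves \eqref{wsqrt}.

For \eqref{ell}, localize to balls of a small radius depending on $l$, freeze the coefficients, and use elliptic regularity for the Dirichlet problem. Summing over the balls gives \eqref{ell} with the additional term $\|\mu\nabla^{\le l+1}v\|$, which is removed by interpolation.
\end{proof}

\section{Multilinear and nonlinear estimates}

The first proposition says that a quadratic expression in an approximate solution is dominated by a weight of controlled size. It is our form of the observation of \cite{MMT2}.

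\begin{prop}\label{p:wt}
Let $u$ be smooth, $n\ge0$ and $p=n+2r+2d$. The weight $w_n[u]=\varrho*(1_\Omega|u|_{n+d}^2)$ satisfies $|u|_n^2\lesssim w_n[u]$ and
\begin{equation}\label{wbd}
\|w_n[u]\|_W^{1/2}\lesssim\big\||u|_p\big\|_{L^\infty L^2}+\big\||u|_p\big\|_{LE}
+\big\||(i\p_t+\Delta)u|_{n+d}\big\|_{L^{4/3}+L^1L^2}.
\end{equation}
In particular,
\begin{equation}\label{wloc}
\|w_n[u]\|_W^{1/2}\lesssim(1+T)\big\||u|_p\big\|_{L^\infty L^2}.
\end{equation}
\end{prop}

\begin{proof}
The pointwise bound is the Sobolev embedding. Let $A$ be the right side of \eqref{wbd}, and let
\[
B=\sum_{[\alpha]\le n+d}\|\p^\alpha u\|_{L^4W^{r,4}}<\infty .
\]
Let $z$ be a component of $(1-\chi)\p^\alpha u$ with $[\alpha]\le n+d$, extended by zero to $\R^d$. The commutator $[\Delta,\chi]\p^\alpha u$ is supported in $|x|<4$, where the $LE$ norm controls the $L^2$ norm. Hence
\[
\iint|(i\p_t+\Delta)z|\,|z|_1\lesssim A(A+B),
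\]
and so $z\in C(A+B)\ZZ$. The part of $w_n[u]$ which comes from $|x|<4$ is $O(A^2\varrho)$. Also $\|w_n[u]\|_{L^\infty}\le A^2$ and, since $\varrho\in L^1$, $\|w_n[u]\|_{L^2}\lesssim B^2$. Altogether $\|w_n[u]\|_W\lesssim(A+B)^2$.

Now cover $\Omega$ by uniformly Lipschitz subsets $Q$ of unit size, with bounded overlap. On each we have $\|y\|_{W^{r,4}(Q)}^2\lesssim\|y\|_{L^2(Q)}\|y\|_{H^{2r+d}(Q)}$. Therefore
\[
B^4\lesssim\iint w_n[u]\,|u|_p^2\lesssim(A+B)^2A^2,
\]
which gives $B\lesssim A$.
\end{proof}

Let $k_0=k_0(\Omega)$ be the integer from Lemma \ref{l:stat} below. We fix
\[
K=\max\{k_0,\ 2r+2d+4\},\qquad N=2K+1,
\]
and we set $w[u]=w_{K+2}[u]$ and
\[
\|u\|_{X^K}=\big\||u|_{2K}\big\|_{L^\infty L^2}+\big\||u|_{2K+1}\big\|_{LE}
+\big\||(i\p_t+\Delta)u|_{K+2+d}\big\|_{L^{4/3}+L^1L^2}.
\]
By Proposition \ref{p:wt},
\begin{equation}\label{wK}
|u|_{K+2}^2\lesssim w[u],\qquad\|w[u]\|_W\lesssim\|u\|_{X^K}^2 .
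\end{equation}

\begin{prop}\label{p:tri}
Let $U,u$ be smooth with $\|U\|_{X^K}\le1$. Set $h=g(U,\nabla U)-I_d$, $F=F(U,\nabla U)$ and
\[
f_\alpha=\p^\alpha F-[\p^\alpha,h]\p^2u .
\]
Then the quantities
\[
\|f_\alpha\|_Y\quad([\alpha]\le2K),\qquad
\|f_\alpha\|_{L^\infty L^2}+\|\p^\alpha(F-h\p^2u)\|_Y\quad([\alpha]\le2K-1)
\]
are all $O\big(\|U\|_{X^K}^2(\|U\|_{X^K}+\|u\|_{X^K})\big)$.
\end{prop}

\begin{proof}
Expand $f_\alpha$ by the chain and Leibniz rules. Because $g-I_d$ is quadratic and $F$ is cubic, each term is bounded by a product of at least three derivatives of $U$ and $u$, with at most one factor of $u$. Each factor has order at most $[\alpha]+1$, and at most one has order above $K+2$. As $|U|_{K+2}\lesssim1$, we obtain
\begin{equation}\label{ptw}
|f_\alpha|\lesssim|U|_{K+2}^2\,|u|_{[\alpha]+1}+|U|_{K+2}\big(|U|_{K+2}+|u|_{K+2}\big)|U|_{[\alpha]+1}.
\end{equation}
The $L^\infty L^2$ bound follows at once. For the $Y$ bounds we use \eqref{prod} and \eqref{wK}, together with
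\[
|U|_{K+2}|u|_{K+2}\lesssim\theta w[U]+\theta^{-1}w[u],\qquad\theta=\|u\|_{X^K}/\|U\|_{X^K},
\]
and $|h\p^2\p^\alpha u|\lesssim w[U]\,|u|_{[\alpha]+2}$.
\end{proof}

\section{Local Energy Decay}

We now turn to the linear equation
\begin{equation}\label{lin}
(i\p_t+g\p^2)v=f,\qquad v|_{\p\Omega}=0,\qquad v(0)=v_0 .
\end{equation}
It is understood in $\HH^*$, with $g\p^2v$ acting on $\phi\in\HH$ as $\int v\,\p_j\p_k(g^{jk}\phi)$. We assume that $h=g-I_d\in C^1(I;C_b^{k_0}(\overline\Omega))$ is real and symmetric, and that for some weight $w$
\begin{equation}\label{hyp}
\|h\|_{L^\infty C^{k_0}}\le\delta,\qquad|h|+|\nabla h|+|\p_th|\le w,\qquad\|w\|_W\le\delta .
\end{equation}

\begin{prop}\label{p:le}
Assume \eqref{hyp} with $\delta=\delta(\Omega)$ small. For $v_0\in\HD$ and $f\in Y$, the problem \eqref{lin} has a unique solution $v\in X$, and
\begin{equation}\label{le}
\|v\|_X\lesssim\|v_0\|_{\HD}+\|f\|_Y .
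\end{equation}
\end{prop}

We rely on three known results.

\smallskip
(A) \emph{Geometric control} \cite{BLR}; see also \cite{BDL}. Let $\mathcal M$ be a smooth compact connected Riemannian manifold with boundary, and let $\omega\subset\mathcal M$ be open. If every generalized geodesic of length $T_0$ meets $\omega$, then the energy of any Dirichlet wave $y$ is bounded by $C\int_0^{T_0}\int_\omega|\p_ty|^2$. Applying this and Duhamel's formula to $e^{i\lambda t}\Psi$, as in \cite{BZ}, gives
\begin{equation}\label{gcc}
\lambda\|\Psi\|\lesssim\|(\Delta_{\mathcal M}+\lambda^2)\Psi\|+\lambda\|\Psi\|_{L^2(\omega)},
\qquad\lambda\ge1,\ \Psi\in H^2\cap H^1_0(\mathcal M).
\end{equation}

(B) \emph{Compactness} \cite[\S24.3]{H}. On such a manifold, any sequence of generalized geodesics of a fixed length has a subsequence converging uniformly to a generalized geodesic of that length.

(C) \emph{Local decay for the flat flow} \cite[\S2]{BGT}. If $d\ge2$ and the obstacle is nonempty and nontrapping, then for every $R$
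\[
\|e^{it\Delta_D}\phi\|_{L^2(\R\times(\Omega\cap\{|x|<R\}))}\lesssim_R\|\phi\| .
\]

We begin near the obstacle, with a metric that does not depend on time. Let $D=\Omega\cap\{|x|<5\}$.

\begin{lemma}\label{l:stat}
There are $k_0\ge2$ and $\delta_0>0$ with the following property. Let $\|g-I_d\|_{C^{k_0}(\overline D)}\le\delta_0$ and $\tau\in\R$. If $\psi\in H^1_0(D)$ vanishes for $|x|>4$ and $(L-\tau)\psi=f_1+\dv f_2$, then, uniformly in $g$ and $\tau$,
\begin{equation}\label{stat}
\|\nabla\psi\|+\la\tau\ra^{1/2}\|\psi\|\lesssim\|f_1\|+\la\tau\ra^{1/2}\|f_2\|+\|\psi\| .
\end{equation}
\end{lemma}

\begin{proof}
We claim that for suitable $k_0,\delta_0,\lambda_0$, all $\lambda\ge\lambda_0$ and all $\psi\in H^2\cap H_0^1(D)$,
\begin{equation}\label{unif}
\lambda\|\psi\|\lesssim\|(L-\lambda^2)\psi\|+\lambda\|\psi\|_{L^2(|x|>4)} .
\end{equation}
By approximation it suffices to consider $g\in C^\infty(\overline D)$. If the claim fails, then for all large $n$ there are such metrics $g_n$, numbers $\lambda_n\ge8^n$ and functions $\psi_n$ with
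\[
\|g_n-I_d\|_{C^n}\le2^{-n^2},\quad\|\psi_n\|=1,\quad
\lambda_n^{-1}\|(L_n-\lambda_n^2)\psi_n\|+\|\psi_n\|_{L^2(|x|>4)}\to0 .
\]

We place all of these metrics on one manifold. Take $\beta\in C_0^\infty(1,2)$ equal to $1$ on $[\frac54,\frac74]$, and set
\[
g_s=I_d+\sum_n\beta(2^ns)(g_n-I_d),\qquad s\in(-\pi,\pi].
\]
This is smooth in $(x,s)$, and $g_s-I_d$ vanishes to infinite order at $s=0$. Equip $\mathcal M=\overline D\times(\R/2\pi\mathbb Z)$ with the dual metric $g_s^{jk}\xi_j\xi_k+\sigma^2$.

Let $T_0$ exceed the length of every generalized geodesic of $\Omega$ in $\{|x|\le4\}$. For small $\eta>0$, every generalized geodesic of $\mathcal M$ of length $T_0$ meets
\[
\omega=\{|x|>4\}\cup\{|s|>\eta\}.
\]
Indeed, otherwise (B) produces one which lies in $\{|x|\le4,\ s=0\}$. Along it the metric agrees with the flat product metric to infinite order, so it is a generalized geodesic of the product. As $s$ is constant, it is a generalized geodesic of $\Omega$ of length $T_0$, which is impossible. Thus \eqref{gcc} holds on $\mathcal M$.

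Take $0\ne\beta_1\in C_0^\infty(\frac54,\frac74)$ and $\Psi_n=2^{n/2}\beta_1(2^ns)\psi_n(x)$, so that $\|\Psi_n\|\approx1$. On its support $g_s=g_n$, and $\Delta_{\mathcal M}$ differs from $\p_s^2-L_n$ by a first order operator in $x$ with coefficients $o(1)$. Moreover $\|\p_s^2\Psi_n\|\lesssim4^n=o(\lambda_n)$ and $\|\nabla_x\Psi_n\|\lesssim\lambda_n$. Hence the right side of \eqref{gcc} is $o(\lambda_n)$. This contradiction proves \eqref{unif}.

To deduce \eqref{stat}, test the equation against $\bar\psi$:
\begin{equation}\label{test}
\|\nabla\psi\|^2+\tau_-\|\psi\|^2\lesssim\tau_+\|\psi\|^2+\|f_1\|\|\psi\|+\|f_2\|^2 .
\end{equation}
This suffices when $\tau\le\lambda_0^2$. For $\tau=\lambda^2>\lambda_0^2$, let $\psi_2=(L+\lambda^2)^{-1}\dv f_2\in H_0^1(D)$. Then $\lambda\|\psi_2\|\lesssim\|f_2\|$ and
\[
(L-\lambda^2)(\psi-\psi_2)=f_1+2\lambda^2\psi_2 .
\]
Applying \eqref{unif} to $\psi-\psi_2$ gives $\lambda\|\psi\|\lesssim\|f_1\|+\lambda\|f_2\|$, and \eqref{test} then bounds $\nabla\psi$.
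\end{proof}

Next we let the metric depend on time.

\begin{lemma}\label{l:near}
Assume \eqref{hyp} with $\delta$ small. If $v\in C^1(I;L^2)\cap C(I;\HH)$ solves $(i\p_t-L)v=f$, then
\[
\|\nabla v\|_{L^2(|x|<3)}\lesssim\|\nabla v\|_{L^2(3<|x|<4)}+\|v\|_{L^2(|x|<4)}+\|f\|_{L^2}+\|v\|_{L^\infty\HD},
\]
where all norms are taken over $t\in I$.
\end{lemma}

\begin{proof}
Extend $g$ to be constant in time on each side of $I$. Extend $v$ by $e^{-itL(0)+t\Lambda(0)}v(0)$ for $t<0$, and in the same way for $t>T$. By the spectral theorem, the $L^2$ norms of $|v|_1$ and $(i\p_t-L)v$ outside $I$ are $O(\|v\|_{L^\infty\HD})$. Setting $y=\chi v$ and $G=(i\p_t-L)y$, it is therefore enough to prove
\begin{equation}\label{near}
\|\nabla y\|_{L^2}\lesssim\|G\|_{L^2}+\|y\|_{L^2}\qquad\text{on }\R\times D .
\end{equation}

Let $\Pi_j$, $j\ge0$, be a Littlewood--Paley decomposition in time, with $\la\tau\ra\approx4^j$ on the $j$th piece, and let $y_j=\Pi_jy$. Fix a real Schwartz function $\eta$ with $\int\eta^2=1$ and compactly supported Fourier transform. For a large constant $M$, put $\ell=M2^{-j}$ and $\eta_{t_0}(t)=\ell^{-1/2}\eta((t-t_0)/\ell)$. Then
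\begin{multline*}
(i\p_t-L(t_0))(\eta_{t_0}y_j)=\eta_{t_0}\Pi_jG+i\eta_{t_0}'y_j\\
+\dv\Big(\eta_{t_0}(g(t_0)-g(t))\nabla y_j+\eta_{t_0}[g,\Pi_j]\nabla y\Big).
\end{multline*}
Here $|g(t)-g(t_0)|\le\delta|t-t_0|$ and $\|[g,\Pi_j]\|_{L^2\to L^2}\lesssim\delta4^{-j}$. The function $\eta_{t_0}y_j$ still has time frequency $\la\tau\ra\approx4^j$. We take the Fourier transform in time, apply \eqref{stat}, and integrate the squares in $\tau$ and $t_0$. With all norms in $L^2_{t,x}$, this yields
\[
\|\nabla y_j\|+2^j\|y_j\|\lesssim\|\Pi_jG\|+M^{-1}2^j\|y_j\|+\delta M\|\nabla y_j\|+\delta2^{-j}\|\nabla y\|+\|y_j\| .
\]
Choose $M$ large and then $\delta$ small. Square summation in $j$ gives \eqref{near}.
\end{proof}

The lower order terms will be controlled through the flat flow, where we can afford to lose derivatives. Let
\[
L_0=-\Delta_D,\qquad S_\kappa=(1+\kappa^{-2}L_0)^{-2d}.
\]
By \eqref{res} and a telescoping sum, for any weight $\mu^2$ and $\kappa\ge\kappa_0$,
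\begin{equation}\label{high}
\|\mu(v-S_\kappa v)\|\lesssim\kappa^{-1}\|\mu\nabla v\| .
\end{equation}

\beg{lemma}\label{l:low}
If $(i\p_t-L_0)v=f_1+\dv f_2$ and $\kappa\ge1$, then
\[
\|S_\kappa v\|_{L^4}+\|\varrho^{1/2}S_\kappa v\|_{L^2}
\lesssim\kappa^{4d}\big(\|v(0)\|+\|f_1\|_{L^{4/3}}+\|f_2\|_{L^{4/3}}\big).
\]
\end{lemma}

\begin{proof}
We use the cutoff argument of \cite{SS,BGT}. For $\|\phi\|\le1$ and $\psi=(1+L_0)^{-d}e^{-itL_0}\phi$, we claim that, globally in time,
\begin{equation}\label{hom}
\|\psi\|_{L^4W^{1,4}}+\|\varrho^{1/2}\psi\|_{L^2}\lesssim1 .
\end{equation}
By time reversal we may take $t\ge0$. Applying (C) to $L_0^j\psi$, $j\le d$, and using elliptic regularity, we bound $\psi$ in $(L^2\cap L^\infty)_tH^{2d}(\Omega\cap\{|x|<4\})$. This proves \eqref{hom} for $|x|<4$.

The function $\tilde\psi=(1-\chi)\psi$ solves $(i\p_t+\Delta)\tilde\psi=\Phi$ in $\R^d$, where $\Phi$ is supported in $3\le|x|\le4$ and bounded in $L^2H^{2d-1}$. In $\R^d$, $d\ge2$, we have
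\begin{equation}\label{free}
\|e^{it\Delta}\phi\|_{L^4}\lesssim\|\phi\|_{H^{d/4}},\qquad
\sup_{x_0}\|e^{it\Delta}\phi\|_{L^2(\R\times\{|x-x_0|<4\})}\lesssim\|\phi\| .
\end{equation}
The first is a Strichartz estimate. The second follows from Plancherel's theorem in $t$ and the trace theorem on spheres. Composing the first with the dual of the second and using the Christ--Kiselev lemma \cite{CK}, we bound $\tilde\psi$ in $L^4W^{1,4}$.

If $d\ge3$, the endpoint Strichartz estimate \cite{KT} bounds $\tilde\psi$ in $L^2L^{2d/(d-2)}$, and $\varrho^{1/2}\in L^d$. This gives \eqref{hom}.

If $d=2$, write $\tilde\psi=e^{it\Delta}\tilde\psi(0)+y$. The first term is acceptable by \eqref{free}, as $\varrho\in L^1$. The Fourier--Laplace transform of $y$ in time is $-(-\Delta-\zeta)^{-1}\hat\Phi(\zeta)$. Uniformly for $\operatorname{Im}\zeta>0$, this resolvent has kernel
\[
\tfrac i4H_0^{(1)}(\sqrt\zeta\,|x-x'|)=\tfrac1{2\pi}\log_+\frac1{|\zeta|^{1/2}|x-x'|}+O(1).
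\]
For $|x_0|<1$ and $3\le|x'|\le4$, its values at $(x,x')$ and $(x_0,x')$ differ by $O(1+|\log|x-x'||)$. Plancherel's theorem then gives
\[
\|y(\cdot,x)-y(\cdot,x_0)\|_{L^2_t}\lesssim\log(2+|x|).
\]
On $|x_0|<1$ we have $\tilde\psi=0$, so $y$ is bounded in $L^2$ there by \eqref{free}. Averaging in $x_0$ yields $\|y(\cdot,x)\|_{L^2_t}\lesssim\log(2+|x|)$, and \eqref{hom} follows.

By duality, \eqref{hom} implies that for any interval $I'$
\begin{equation}\label{dualhom}
\Big\|\int_{I'}(1+L_0)^{-d}e^{isL_0}(f_1+\dv f_2)\,ds\Big\|\lesssim\big\||f_1|+|f_2|\big\|_{L^{4/3}(I'\times\Omega)} .
\end{equation}
The operator $(1+L_0)^{2d}S_\kappa$ commutes with the flow and has norm at most $\kappa^{4d}$ on $L^2$. We insert it between \eqref{hom} and \eqref{dualhom}, and we use the Christ--Kiselev lemma again, which applies since $\frac43<2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:le}]
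The operators $g\p^2$ and $-L$ differ by $(\p_jh^{jk})\p_k$, which maps $X$ to $Y$ with norm $O(\delta)$. By the contraction principle it suffices to treat
\[
(i\p_t-L)v=f .
\]
This equation has a unitary propagator on $L^2$. For $v_0\in\HH$ and $f\in C_0^\infty((0,T)\times\Omega)$, the solution lies in $C^1(I;L^2)\cap C(I;\HH)$; see \cite{Ka}. Such $f$ are dense in $L^2(w'^{-1}dx\,dt)$ for any positive weight $w'$, and any weight becomes positive on adding a small multiple of $\varrho$. So it suffices to prove \eqref{le} for these regular solutions, for which $\|v\|_X<\infty$. We may take $v$ to be scalar. Set
\[
E=\|v_0\|_{\HD}^2+\|f\|_Y^2+\|f\|_Y\|v\|_X+\delta\|v\|_X^2 .
\]
We shall show that $\|v\|_X^2\lesssim E$, which implies \eqref{le}.

\medskip
{\bf Step 1. The energy.} As $\Lambda$ commutes with $L$,
\[
\frac d{dt}\la\Lambda v,v\ra=2\operatorname{Re}\la\Lambda v,-if\ra
+\frac2\pi\int_0^\infty\sigma^2\la\p_th\,\nabla R_\kappa v,\nabla R_\kappa v\ra\,d\sigma ,
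\]
where we differentiated \eqref{sqrt}. By \eqref{wsqrt}, the time integral of the first term is $O(\|f\|_Y\|v\|_X)$. By \eqref{res} with $\mu^2=w$, the second term is $O(\int w|\nabla v|^2dx)$. Hence
\begin{equation}\label{en}
\|v\|_{L^\infty\HD}^2\lesssim E .
\end{equation}
Also $(i\p_t-L_0)v=f-\dv(h\nabla v)$, so Lemma \ref{l:low}, \eqref{prod} and \eqref{dual} give
\begin{equation}\label{low}
\|S_\kappa v\|_{L^4}+\|\varrho^{1/2}S_\kappa v\|_{L^2}\lesssim\kappa^{4d}E^{1/2}.
\end{equation}

{\bf Step 2. The multiplier identity.} Let $a$ be a real function whose derivatives of orders $1$ to $4$ are bounded, and which vanishes near the boundary if there is one. In any dimension, integration by parts gives
\begin{multline}\label{mor}
\frac d{dt}\operatorname{Im}\int\bar v\,\nabla a\cdot\nabla v
=\int2\nabla^2a(\nabla v,\nabla\bar v)-\tfrac12\Delta^2a\,|v|^2\\
+\operatorname{Re}\int\bar f\,(2\nabla a\cdot\nabla v+\Delta a\,v)+O\Big(\int(|h|+|\nabla h|)\,|v|_1^2\Big).
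\end{multline}
In $\R^d$ we have $\nabla^2\la x\ra\ge\la x\ra^{-3}I_d\ge\varrho I_d$ and
\[
\Delta^2\la x\ra=-(d-1)(d-3)\la x\ra^{-3}-6(d-3)\la x\ra^{-5}-15\la x\ra^{-7}.
\]
The last expression is negative for $d\ge3$ and is $O(\varrho)$ for $d=2$. In all cases $\Delta^2\la x\ra\le C\varrho$.

\medskip
{\bf Step 3. The fixed weight.} Let $a$ be radial, zero for $|x|\le2$, with radial derivative $\vartheta(|x|)|x|/\la x\ra$. Here $\vartheta$ is smooth and nondecreasing, and rises from $0$ to $1$ on $[2,3]$. Then $a$ is convex, and it differs from $\la x\ra$ by a constant for $|x|\ge3$. By \eqref{mor}, \eqref{mom} and \eqref{en},
\[
\iint_{|x|>3}\varrho|\nabla v|^2\lesssim E+\iint\varrho|v|^2 .
\]
Lemma \ref{l:near} extends this bound to all of $\Omega$. By \eqref{high} and \eqref{low},
\[
\|\varrho^{1/2}v\|_{L^2}\lesssim\kappa^{-1}\|\varrho^{1/2}\nabla v\|_{L^2}+\kappa^{4d}E^{1/2}.
\]
Taking $\kappa$ to be a large constant, we conclude that
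\begin{equation}\label{fixed}
\iint\varrho\,|v|_1^2\lesssim E .
\end{equation}

{\bf Step 4. The moving weights.} Fix $z\in\ZZ$, and put $\mu_l^2=\varrho*|\nabla^{\le l}z|^2$ and $f_z=(i\p_t+\Delta)z$. Let $\tilde v=(1-\chi)v$, extended by zero, and let $\tilde f=(i\p_t-L)\tilde v$. Since $|\tilde f|\lesssim|f|+1_{|x|<4}|v|_1$, the bound \eqref{fixed} gives $\iint|\tilde f|\,|v|_1\lesssim E$.

The function $\Psi(x,y)=\tilde v(x)z(y)$ solves
\[
(i\p_t-L_x+\Delta_y)\Psi=\tilde f(x)z(y)+\tilde v(x)f_z(y)\qquad\text{in }\R^{2d}.
\]
We apply \eqref{mor} to it with $a=\la x-y\ra$ and integrate in time. Recall that $\|z\|_{L^\infty H^1}\le1$. The endpoint terms are $O(E)$ by \eqref{mom} and \eqref{en}. The terms containing $h$ or $\tilde f$ are bounded by $\iint w|v|_1^2+|\tilde f||v|_1\lesssim E$. In the term containing $f_z$ we integrate in $x$ first and use \eqref{mom}; it is bounded by
\[
\|v\|_{L^\infty\HD}^2\iint|f_z|\,|z|_1\lesssim E .
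\]
Therefore
\[
\iiint\varrho(x-y)\,|z(y)\nabla\tilde v(x)-\tilde v(x)\nabla z(y)|^2\,dx\,dy\,dt\lesssim E+\|\mu_0v\|_{L^2}^2 .
\]
Using \eqref{fixed} for $\chi v$, we arrive at
\begin{equation}\label{two}
\big\|\mu_0|v|_1\big\|_{L^2}\lesssim E^{1/2}+\|\mu_1v\|_{L^2}.
\end{equation}

It remains to bound the last term. We have $\|\mu_r\|_{L^4}\lesssim1$. Interpolation on unit cubes and H\"older's inequality give, for every $\theta>0$,
\begin{equation}\label{interp}
\mu_1\lesssim\mu_0^{1-1/r}\mu_r^{1/r}\lesssim\theta\mu_0+\theta^{1-r}\mu_r .
\end{equation}
Write $v=S_{\kappa_0}v+\sum_\kappa v_\kappa$, where $v_\kappa=(S_\kappa-S_{\kappa/2})v$ and $\kappa=2^j\kappa_0$, $j\ge1$. By \eqref{low}, $\|\mu_1S_{\kappa_0}v\|_{L^2}\lesssim E^{1/2}$. For $v_\kappa$ we take $\theta=\eta\kappa^{1/2}$ in \eqref{interp}. Since $r=8d+3$, the bounds \eqref{high} and \eqref{low} yield
\[
\|\mu_1v_\kappa\|_{L^2}\lesssim\eta\kappa^{-1/2}\|\mu_0\nabla v\|_{L^2}+\eta^{1-r}\kappa^{-1}E^{1/2}.
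\]
We sum in $\kappa$ and choose $\eta$ small. Then \eqref{two} gives $\|\mu_0|v|_1\|_{L^2}^2\lesssim E$, uniformly in $z$. Together with \eqref{en} and \eqref{fixed}, this shows that $\|v\|_X^2\lesssim E$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Let $u_0$ be compatible with $\|u_0\|_{H^N}\le\epsilon$. The function $u_k$ depends on at most $2k$ derivatives of $u_0$, and the Moser estimates give
\begin{equation}\label{data}
\|u_k\|_{H^{N-2k}}\lesssim\|u_0\|_{H^N},\qquad0\le k\le K .
\end{equation}
Given $U$, we write $P_U=i\p_t+g(U,\nabla U)\p^2$ and consider the linear problem
\begin{equation}\label{linU}
P_Uu=F(U,\nabla U),\qquad u|_{\p\Omega}=0,\qquad u(0)=u_0 .
\end{equation}

\begin{prop}\label{p:step}
Let $U$ be smooth, with $\|U\|_{X^K}$ sufficiently small and $\p_t^kU(0)=u_k$ for all $k$. Then \eqref{linU} has a unique smooth solution. It satisfies $\p_t^ku(0)=u_k$ for all $k$, and
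\begin{equation}\label{step}
\|u\|_{X^K}\lesssim\|u_0\|_{H^N}+\|U\|_{X^K}^3 .
\end{equation}
\end{prop}

\begin{proof}
We use the notation of Proposition \ref{p:tri}. By \eqref{wK}, the metric satisfies \eqref{hyp} with $w=Cw[U]$. Thus Proposition \ref{p:le} applies, and it gives uniqueness. The formal time derivatives of \eqref{linU} at $t=0$ are the $u_k$.

\smallskip
\emph{Existence.} Fix $J\ge1$. The operators $A(t)=1-g\p^2$ are small perturbations of $1-\Delta$. They form a smooth family of isomorphisms $\HH\to L^2$ and $L^2\to\HH^*$. For $y\in C(I;L^2)$, define $\tilde u$ by $\p_t^J\tilde u=y$ and $\p_t^k\tilde u(0)=u_k$ for $k<J$, and set
\[
\phi=A^{-1}(i\p_t\tilde u+\tilde u-F)\in C^{J-1}(I;\HH).
\]
We solve
\begin{equation}\label{volt}
P_Uy=\p_t^JF-[\p_t^J,h]\p^2\phi,\qquad y(0)=u_J,
\end{equation}
by Picard iteration. By \eqref{wloc}, the functions $\p_t^JF$ and $\p_t^kh$, $k\le J$, are dominated by $w'|U|_{2J+1}$ and $w'$ respectively, for a weight $w'$ of finite norm. The commutator contains at most $J-1$ time derivatives of $\phi$. By \eqref{prod} and \eqref{le} on $[0,t]$, successive differences therefore obey
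\[
\|y_{n+1}-y_n\|_{X([0,t])}^2\le C'\int_0^t\sup_{[0,s]}\|y_n-y_{n-1}\|^2\,ds ,
\]
with $C'=C'(J,T,U)$. Hence the iteration converges to a solution $y\in X$.

Differentiate $A\phi=i\p_t\tilde u+\tilde u-F$ in time $J$ times, the last time in $\HH^*$. Using \eqref{volt}, we find $A\p_t^J\phi=Ay$, so that $\p_t^J\phi=y$. Moreover $\p_t^k\phi(0)=u_k$ for $k<J$. Indeed, by induction on $k$ both functions solve the same elliptic equation, and both lie in $\HH$ by compatibility. Thus $\phi=\tilde u$, and this function solves \eqref{linU}. By uniqueness it does not depend on $J$. It lies in $C^\infty(I;\HH)$, and it is smooth by elliptic regularity.

\smallskip
\emph{The estimate.} Let $B=\|u_0\|_{H^N}+\|U\|_{X^K}^2(\|U\|_{X^K}+\|u\|_{X^K})$. We have $P_U\p^\alpha u=f_\alpha$, and the time derivatives of $u$ satisfy the boundary condition. Propositions \ref{p:le} and \ref{p:tri} and \eqref{data} give
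\[
\sum_{k\le K}\|\p_t^ku\|_X\lesssim B .
\]
Next we apply \eqref{ell} to $\p_t^ku$, using $g\p^2\p^\alpha u=f_\alpha-i\p_t\p^\alpha u$. A downward induction on $k$ shows that, for any $J$ and $p\in\{2J,2J+1\}$,
\begin{equation}\label{ell2}
\big\|\mu|u|_p\big\|\lesssim_J\sum_{k\le J}\|\mu\nabla^{\le p-2J}\p_t^ku\|+\sum_{[\alpha]\le p-2}\|\mu f_\alpha\| .
\end{equation}
We use this with $J=K$, first for $\mu=1$, $p=2K$, and then for $\mu^2=\varrho+\varrho*|z|^2$, $p=2K+1$. By Proposition \ref{p:tri} and \eqref{dual}, the first two terms in $\|u\|_{X^K}$ are $O(B)$. So is the third, because $(i\p_t+\Delta)u=F-h\p^2u$ and $Y\subset L^{4/3}$. As $\|u\|_{X^K}$ is finite, \eqref{step} follows.
\end{proof}

We also need a bound for differences. Let $U,U',u,u'$ be smooth, and suppose that their weights $w[\,\cdot\,]$ have $W$ norm $O(\epsilon^2)$. Assume that $P_Uu=F(U,\nabla U)$ and $P_{U'}u'=F(U',\nabla U')$, with Dirichlet boundary conditions. Then
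\[
|P_U(u-u')|\lesssim(w[U]+w[U']+w[u'])\,|U-U'|_1 .
\]
By \eqref{prod} and \eqref{le},
\begin{equation}\label{diff}
\|u-u'\|_X\lesssim\|u(0)-u'(0)\|_{\HD}+\epsilon^2\big\||U-U'|_1\big\|_{LE}.
\end{equation}

\subsection{The iteration}
Extend the $u_k$ to $\R^d$ by Stein's extension operator. Take $\varphi\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and set
\[
u^{(0)}(t)=\sum_{k\ge0}\frac{t^k}{k!}\,\varphi\big(M_kt(1-\Delta)\big)u_k .
\]
The $j$th time derivative of the $k$th term has $H^l$ norm $O_{j,k}(M_k^{j-k}\|u_k\|_{H^{l+2j-2k}})$. We take $M_k=1$ for $k\le K$. For $k>K$ we take $M_k\ge1$ so large that these norms are at most $2^{-k}\|u_0\|_{H^N}$ whenever $j<k$ and $l\le2k$. Then $u^{(0)}$ is smooth, it vanishes for $t\ge1$, and $\p_t^ku^{(0)}(0)=u_k$ for all $k$. By \eqref{data}, $\|u^{(0)}\|_{X^K}\lesssim\|u_0\|_{H^N}$.

Let $u^{(n+1)}$ solve \eqref{linU} with $U=u^{(n)}$. For small $\epsilon$, Proposition \ref{p:step} and induction give
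\begin{equation}\label{bdd}
\|u^{(n)}\|_{X^K}\lesssim\|u_0\|_{H^N},
\end{equation}
uniformly in $n$ and $T$. By \eqref{wK} and \eqref{diff}, the sequence $(u^{(n)})_{n\ge1}$ converges in $X$.

\subsection{Higher regularity}
We show by induction on $J\ge K$ that
\begin{equation}\label{higher}
\sup_n\big\||u^{(n)}|_{2J}\big\|_{L^\infty L^2}<\infty .
\end{equation}
The case $J=K$ is \eqref{bdd}. Let $J>K$, and assume \eqref{higher} for $J-1$. Constants $C'$ may depend on $J$, $T$ and $u_0$, but not on $n$, and constants $C$ depend on none of these. Write $U=u^{(n)}$ and $u=u^{(n+1)}$.

Since $J+2+2r+2d\le2J-2$, the bound \eqref{wloc} shows that $w'=w_{J+2}[U]+w_{J+2}[u]$ satisfies $\|w'\|_W\le C'$. In particular $|U|_{J+2}+|u|_{J+2}\le C'$, so \eqref{ptw} holds with $K$ replaced by $J$ and with constant $C'$. Then \eqref{ell2} gives
\[
\big\||u|_{2J}\big\|\le C'\Big(1+\|\p_t^Ju\|+\big\||u|_{2J-1}\big\|+\big\||U|_{2J-1}\big\|\Big).
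\]
Every derivative of order $2J-1$ contains a spatial derivative, so it can be interpolated between the orders $2J-2$ and $2J$. With $b_n(t)=\max_{1\le j\le n}\|\p_t^Ju^{(j)}(t)\|$, we obtain
\begin{equation}\label{bn}
\max_{0\le j\le n}\big\||u^{(j)}(t)|_{2J}\big\|\le C'(1+b_n(t)).
\end{equation}

In $P_U\p_t^Ju$, a derivative of order $2J+1$ occurs only when all $J$ time derivatives fall on the argument $\nabla U$ of $F$ or of $g$. The coefficients of these two terms do not depend on $J$. Hence
\[
|P_U\p_t^Ju|\le C(w[U]+w[u])\,|\p_t^JU|_1+C'w'\big(|U|_{2J}+|u|_{2J}\big).
\]
Let $B_n(t)=\max_{1\le j\le n}\|\p_t^Ju^{(j)}\|_{X([0,t])}$. By \eqref{le}, \eqref{prod}, \eqref{dual} and \eqref{bn},
\[
B_n(t)\le C'+C\epsilon^2B_n(t)+C'\Big(\int_0^tb_n^2\,ds\Big)^{1/2}.
\]
We absorb the second term on the right. Since $b_n\lesssim B_n$, Gronwall's inequality bounds $b_n$ uniformly in $n$. In view of \eqref{bn}, this proves \eqref{higher}.

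By interpolation, $u^{(n)}$ converges in $C^\infty(I;H^\infty)$. The limit $u$ solves \eqref{eq} on $I$, and
\begin{equation}\label{final}
\|u\|_{X^K}\lesssim\|u_0\|_{H^N}.
\end{equation}

\subsection{Uniqueness and scattering}
Let $u'$ be another smooth solution, and suppose that it agrees with $u$ at a time $t_0$. The equation shows that all time derivatives agree at $t_0$. By continuity, $\||u'|_{2K}\|\lesssim\epsilon$ on a short interval $[t_0,t_0+\eta]$. By \eqref{wloc}, the weights $w[u]$ and $w[u']$ have norm $O(\epsilon^2)$ there. Now \eqref{diff} with $U=u$ and $U'=u'$ shows that $u=u'$ on this interval. This proves uniqueness.

The solutions constructed for different $T$ therefore agree. As \eqref{final} is uniform in $T$, part (a) follows. Part (b) is \eqref{diff}, applied to two solutions satisfying \eqref{final}.

Finally, Proposition \ref{p:tri} and \eqref{dual} show that $(i\p_t+\Delta)u\in L^{4/3}([0,\infty)\times\Omega)$. By \eqref{dualhom}, the function $(1+L_0)^{-d}e^{itL_0}u(t)$ converges in $L^2$ as $t\to\infty$. On the other hand, $e^{itL_0}u(t)$ is bounded in $\HH$, the domain of $L_0$. By interpolation it converges in $H^1_0$, which proves part (c). \qed

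\end{document}
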